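\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\Trelax}{T_{\mathrm{relax}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Spectral Gap Determines the Log-Sobolev Constant\\ on Bounded-Degree Trees}
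\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relation between the relaxation time and the mixing time of the Glauber dynamics for spin systems on trees. Martinelli, Sinclair and Weitz (2004) showed that on a complete tree the log-Sobolev constant and the spectral gap differ by at most a factor $O(\log n)$, so that optimal relaxation time gives mixing time $O(n\log^2 n)$. Whether this logarithmic loss is necessary has remained open.

We prove that it is not. On every tree of bounded degree, the log-Sobolev constant and the spectral gap agree up to a constant factor. This holds for the Ising, Potts and hard-core models, and more generally for every system with a spin that is compatible with all spins, at every temperature and under every boundary condition. Hence the mixing time is always $O(\log n)$ times the relaxation time, and optimal relaxation implies optimal mixing. The result extends to graphs of bounded degree and bounded treewidth, and a version of it holds for proper colorings with at least four colors. The proof uses no spatial mixing assumption. It splits a function into dyadic levels and applies the Poincar\'e inequality, for each level, only on a random family of disjoint subtrees.
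\end{abstract}

\section{Introduction}

This paper compares two functional inequalities for the Glauber dynamics when the underlying graph is a tree. A \emph{spin system} on an $n$-vertex graph $G=(V,E)$ has spins $\{0,\dots,q-1\}$, vertex weights $\phi_v$ and edge weights $\psi_{uv}$. Its Gibbs distribution is
\[
\mu(\sigma)\ \propto\ \prod_{v\in V}\phi_v(\sigma_v)\prod_{uv\in E}\psi_{uv}(\sigma_u,\sigma_v).
\]
For $b>0$, we call the system \emph{$b$-permissive} if all weights lie in $\{0\}\cup[b,1]$, every $\phi_v(0)$ is positive, and $\psi_{uv}(x,y)>0$ whenever $x=0$ or $y=0$. Every system without hard constraints, such as the Ising or Potts model at a positive temperature, is of this form. So is the hard-core model. The weights may vary over the graph. On a graph of maximum degree $\Delta$, a boundary condition can be absorbed into the vertex weights at the price of replacing $b$ by $b^{\Delta+1}$.

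A step of the Glauber dynamics picks a uniformly random vertex $x$ and resamples its spin from $\mu$, conditioned on all other spins. Let $\Var_{\{x\}}(g)$ be the variance of a function $g$ under this resampling, and let $\Dir(g)=\sum_{x}\E[\Var_{\{x\}}(g)]$. The \emph{Poincar\'e constant} $\CP$ and the \emph{log-Sobolev constant} $\CLS$ are the least numbers such that, for all $g$,
\[
\Var(g)\le \CP\,\Dir(g),\qquad\qquad \Ent(g^2)\le \CLS\,\Dir(g).
\]
The relaxation time (inverse spectral gap) of the dynamics is $\Trelax=n\CP$, and its mixing time is $\Tmix=O(n\CLS\log n)$. One always has $\CLS\ge2\CP$.

Bounds on $\CP$ are usually much easier to prove than bounds on $\CLS$, so one would like a reverse inequality. For general graphs the standard one loses a factor $n$. For complete trees, Martinelli, Sinclair and Weitz~\cite[Theorem~5.7]{MSW} proved that $\CLS=O(\CP\log n)$, which gives $\Tmix=O(\Trelax\log^2n)$. This comparison and its variants have been the usual route from relaxation to mixing on trees; see, e.g.,~\cite{DLP,CCFV,CGG}. It leaves open whether the factor $\log n$ is needed, even when $\CP$ is bounded. Our main result removes it.

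\begin{theorem}\label{thm:main}
For all $q,\Delta$ and $b>0$ there is a constant $C$ such that every $b$-permissive $q$-spin system on a tree of maximum degree $\Delta$ satisfies
\[
2\CP\le\CLS\le C\cdot\CP .
\]
\end{theorem}

The tree need not be regular, and $\CP$ may grow with $n$. The theorem therefore applies at critical points and at low temperatures too. Since $\Var(\sqrt f)\le\Ent(f)$ for every distribution, it also shows that approximate tensorization of variance implies approximate tensorization of entropy, with a constant of the same order. For the mixing time we obtain the following, in a somewhat larger class of graphs.

\begin{corollary}\label{cor:mix}
For all $q,\Delta,t$ and $b>0$ there is a constant $C$ such that every $b$-permissive $q$-spin system on a graph with $n\ge2$ vertices, maximum degree $\Delta$ and treewidth at most $t$ satisfies $\CLS\le C\cdot\CP$ and
\[
\Tmix\le C\cdot\Trelax\log n .
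\]
In particular, relaxation time $O(n)$ implies mixing time $O(n\log n)$.
\end{corollary}

The remaining factor $\log n$ cannot be removed. It is attained by product measures. It is also attained by the critical Ising model on a complete tree with free boundary, where Ding, Lubetzky and Peres~\cite{DLP} proved $\Tmix=\Omega(\Trelax\log n)$.

Proper colorings have no permissive spin, and a vertex can be frozen by its neighbors. Our proof still applies, provided that we control the rooted subtrees as well as the whole tree.

\begin{theorem}\label{thm:colorings}
For all $q\ge4$ and $\Delta$ there is a constant $C$ with the following property. Consider uniformly random proper $q$-colorings of a rooted tree $T$ of maximum degree $\Delta$. Let $\tau$ be the largest Poincar\'e constant among $T$ and its subtrees $T_w$, each with the color of the parent of $w$ fixed. Then $\CLS\le C\tau$, and hence $\Tmix=O(\tau\, n\log n)$.
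\end{theorem}

We do not prove that $\tau=O(\CP)$ for colorings, and we do not treat $q=3$.

Several earlier results are closely related. On complete trees, Martinelli, Sinclair and Weitz~\cite{MSW} characterize bounded $\CP$ and bounded $\CLS$ by two spatial mixing conditions, called variance mixing and entropy mixing. The second has been regarded as the stronger one; see Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV}. By Theorem~\ref{thm:main}, the two properties that they characterize coincide. For colorings of complete trees, Tetali, Vera, Vigoda and Yang~\cite[Theorem~6]{TVVY} stated a comparison with no logarithmic loss. Carlson, Chen, Feng and Vigoda~\cite[Section~2.3]{CCFV} later pointed out that a factor $\log n$ appears to be missing there. Theorem~\ref{thm:colorings} gives a bound of the stated type in terms of $\tau$, with a larger constant.

Sly and Zhang~\cite{SZ} proved $O(n\log n)$ mixing for a fixed Markov kernel on the regular tree with free boundary. They assume non-reconstruction, a strict Kesten--Stigum inequality and a connectivity condition. Their argument uses blocks of constant depth and concerns only the regime of bounded $\CP$. On general bounded-degree graphs, optimal relaxation \emph{under every pinning} implies spectral independence~\cite{AJKPV} and hence optimal mixing~\cite{CLV}. That hypothesis is much stronger than ours. For example, it fails for the low-temperature Ising model on a tree with plus boundary, where $\CP$ is nevertheless bounded~\cite{BKMP,MSW}.

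\begin{remark}
The constant in Theorem~\ref{thm:main} must depend on $\Delta$. For uniformly random independent sets, Efthymiou, Hayes, \v{S}tefankovi\v{c} and Vigoda~\cite{EHSV} proved $\CP=O(1)$ on all trees. They also record Zongchen Chen's observation that stars obstruct the entropy analogue. Indeed, on a star with $\Delta$ leaves, the indicator that the center is occupied gives $\CLS\ge2\log(2^\Delta+1)$.
\end{remark}

The loss in~\cite{MSW} arises because the Poincar\'e inequality is applied on every subtree, so each vertex is charged once for each of its ancestors. We avoid this as follows. For each dyadic level of a function $g\ge0$, we walk down from the root and stop as soon as $g$ exceeds that level with constant conditional probability. The subtrees at which we stop are disjoint, and on them entropy is comparable to variance. Above them, the relevant part of $g$ has small support. The main work is to bound the contribution of this upper region. The proof draws on the subtree decompositions of~\cite{MSW}, the martingale decomposition of entropy of Lu and Yau~\cite{LY}, the Efron--Stein decomposition~\cite{ES}, and the dyadic truncation method that goes back to Maz'ya (see~\cite{BCLS}).

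Section~\ref{sec:prelim} collects definitions and basic facts about variance. In Section~\ref{sec:entropy} we prove a general theorem for Markov chains indexed by trees, assuming a lemma on functions of small support. That lemma is proved in Section~\ref{sec:small}. Section~\ref{sec:apps} derives the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard Definitions}

Functions are defined on the support of $\mu$, which we assume has more than one point. We write $\Ent(f)=\E[f\log f]-\E f\log\E f$. For $\Lambda\subseteq V$, let $\E_\Lambda$, $\Var_\Lambda$ and $\Ent_\Lambda$ denote expectation, variance and entropy conditioned on the spins outside $\Lambda$. Thus $\E_\Lambda$ is an orthogonal projection in $L^2(\mu)$. Write $\sigma\sim_x\sigma'$ if two configurations in the support differ exactly at $x$, and let $P_x(\sigma,\sigma')$ be the probability that resampling $x$ turns $\sigma$ into $\sigma'$. Summing over ordered pairs,
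\begin{equation}\label{eq:dir}
\Dir(g)=\frac12\sum_{x}\sum_{\sigma\sim_x\sigma'}\mu(\sigma)P_x(\sigma,\sigma')\bigl(g(\sigma)-g(\sigma')\bigr)^2 .
\end{equation}
The mixing time is the number of steps needed, from the worst initial state, to come within total variation distance $1/4$ of $\mu$. The transition matrix is an average of projections and so has no negative eigenvalues. By Diaconis and Saloff-Coste~\cite{DS}, $\CLS\ge2\CP$ and
\begin{equation}\label{eq:mix}
\Tmix=O\Bigl(n\,\CLS\cdot\log\log\frac{4}{\min_\sigma\mu(\sigma)}\Bigr).
\end{equation}

\subsection{Markov Chains Indexed by Trees}

Let $T=(V,E)$ be a rooted tree of maximum degree $\Delta$. Write $\hat w$ for the parent of $w$, write $T_w$ for the set consisting of $w$ and its descendants, and let $T_w^\circ=T_w\setminus\{w\}$. We abbreviate
\[
\E_w=\E_{T_w},\qquad \Var_w=\Var_{T_w},\qquad \E_w^\circ=\E_{T_w^\circ},\qquad \Var_w^\circ=\Var_{T_w^\circ},
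\]
and we let $\mu_w$ be the distribution $\mu$ conditioned on the spins outside $T_w$. It is convenient to give the root an artificial parent with a single spin. Every Gibbs distribution on $T$ then has the form
\[
\mu(\sigma)=\prod_{v\in V}K_v(\sigma_{\hat v},\sigma_v)
\]
for stochastic matrices $K_v$. Let $\Sigma_v$ be the set of spins that have positive probability at $v$, so $|\Sigma_v|\le q$. We say that $a\in\Sigma_{\hat v}$ and $x\in\Sigma_v$ are \emph{compatible} if $K_v(a,x)>0$. Until Section~\ref{sec:apps} we assume the following, for some $p\in(0,1/2]$.

\begin{itemize}
\item[(H1)] Every nonzero entry of every $K_v$ is at least $p$.
\item[(H2)] For every $v$ and all $a,a'\in\Sigma_{\hat v}$, some $x\in\Sigma_v$ is compatible with both $a$ and $a'$. Given also a child $z$ of $v$ and a spin $y\in\Sigma_z$, this $x$ can be chosen to be compatible with $y$.
\end{itemize}
Condition (H2) is essentially the first half of the connectivity condition of Sly and Zhang~\cite{SZ}. We do not need the second half, which limits freezing. By (H1),
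\begin{equation}\label{eq:rate}
P_x(\sigma,\sigma')\ge p^{\Delta+1}\qquad\text{whenever }\sigma\sim_x\sigma' .
\end{equation}

Let $\tau$ be the least number such that, for all $w$, all $g$ and all configurations outside $T_w$,
\begin{equation}\label{eq:tau}
\Var_w(g)\le\tau\sum_{x\in T_w}\E_w\Var_{\{x\}}(g).
\end{equation}
Testing with a function of one spin shows that $\tau\ge\CP\ge1$. We may assume $\tau<\infty$. The letter $C$ denotes constants that depend only on $p,q,\Delta$ and may change from line to line.

\subsection{Decomposition of Variance}

We use three standard facts. First, if $\Lambda\subseteq\Lambda'$ then $\E_\Lambda\E_{\Lambda'}=\E_{\Lambda'}\E_\Lambda=\E_{\Lambda'}$ and $\E_{\Lambda'}\Var_\Lambda(g)\le\Var_{\Lambda'}(g)$. Second, if $\Lambda,\Lambda'$ are disjoint and not adjacent then $\E_\Lambda\E_{\Lambda'}=\E_{\Lambda'}\E_\Lambda=\E_{\Lambda\cup\Lambda'}$. For the third, call $\Lambda$ \emph{admissible for $w$} if it is disjoint from $T_w$ and contains $\hat w$ (the empty set is admissible for the root). Given $\sigma_\Lambda$, the spin $\sigma_w$ then has law $K_w(\sigma_{\hat w},\cdot)$ and is independent of all spins outside $T_w$. Therefore
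\begin{equation}\label{eq:incr}
\E[g\mid\sigma_{\Lambda\cup\{w\}}]-\E[g\mid\sigma_\Lambda]=\E\bigl[\E_w^\circ g-\E_wg\ \big|\ \sigma_{\Lambda\cup\{w\}}\bigr].
\end{equation}

The proof keeps track of four quantities, each a function of the spins outside $T_w$. The first three measure how $\sigma_w$ affects the conditional mean, $L^2$ norm and standard deviation of $g$:
\[
A_w(g)=\Var_w(\E_w^\circ g),\qquad
B_w(g)=\Var_w\Bigl(\sqrt{\E_w^\circ g^2}\Bigr),\qquad
R_w(g)=\Var_w\Bigl(\sqrt{\Var_w^\circ(g)}\Bigr).
\]
The fourth is the slack in the Efron--Stein inequality over the children $c$ of $w$:
\[
D_w(g)=\sum_{c:\,\hat c=w}\E_w\Var_c(g)-\E_w\Var_w^\circ(g).
\]

\begin{lemma}\label{lem:basic}
For all $w$, $g$ and $h$:
\begin{itemize}
\item[(a)] $A_w(g),R_w(g)\le\Var_w(g)$, and $B_w(g)\le A_w(g)+R_w(g)$.
\item[(b)] $R_w(g)\le2R_w(h)+2\,\E_w[(g-h)^2]$. Adding to $g$ a function that does not depend on the spins in $T_w^\circ$ leaves $R_w(g)$ unchanged.
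\item[(c)] $D_w(g)=A_w(g)+\sum_{c:\,\hat c=w}\E_w\Var_c(g)-\Var_w(g)$, and $0\le D_w(g)\le\Delta\Var_w(g)$.
\item[(d)] If $c$ is a child of $w$ and $\Gamma=T_w^\circ\setminus T_c$, then $\E_w\bigl[((1-\E_c)(1-\E_\Gamma)g)^2\bigr]\le D_w(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
The law of total variance reads $\Var_w(g)=A_w(g)+\E_w\Var_w^\circ(g)$. This gives the first part of (a) and the identity in (c). For random variables $X,Y$, the triangle inequality in $\mathbb{R}^2$ gives
\begin{equation}\label{eq:norm}
\Var\bigl(\sqrt{X^2+Y^2}\bigr)\le\Var(X)+\Var(Y),
\end{equation}
and the second part of (a) follows. Part (b) holds because $\sqrt{\Var_w^\circ(\cdot)}$ is a seminorm that vanishes on functions not depending on $T_w^\circ$.

The projections $\E_c$ for the children $c$ of $w$ commute, and their product is $\E_w^\circ$. For a set $I$ of children let $g_I=\prod_{c\in I}(1-\E_c)\prod_{c\notin I}\E_c\,g$. These functions are orthogonal under $\mu_w$, so $D_w(g)=\sum_{I\neq\emptyset}(|I|-1)\E_w[g_I^2]$. This gives the bounds in (c). It also gives (d), since the function there is the sum of $g_I$ over $I\ni c$ with $|I|\ge2$.
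\end{proof}

\subsection{Stopping Sets and Dyadic Levels}

\begin{definition}[Stopping set]
A \emph{stopping set} is a set $S=S(\sigma)\subseteq V$ that contains the parent of each of its non-root elements, and such that each event $\{w\in S\}$ is determined by the spins outside $T_w$. Its \emph{boundary} $\partial S$ consists of the vertices $u\notin S$ such that $u$ is the root or $\hat u\in S$.
\end{definition}

The event $\{u\in\partial S\}$ is also determined by the spins outside $T_u$. The subtrees $T_u$ with $u\in\partial S$ partition $V\setminus S$. For a family of functions $X=(X_w)_{w\in V}$ we write
\[
\langle X\rangle_S=\sum_w\E\bigl[\one\{w\in S\}\,X_w\bigr],
\]
and likewise for $\partial S$. The following inequality is our only essential use of the Poincar\'e inequality.

\begin{lemma}\label{lem:stop}
For every stopping set $S$ and every $g$ we have $\langle\Var(g)\rangle_{\partial S}\le\tau\,\Dir(g)$.
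\end{lemma}

\begin{proof}
By~\eqref{eq:tau}, the left side is at most $\tau\sum_u\sum_{x\in T_u}\E[\one\{u\in\partial S\}\Var_{\{x\}}(g)]$. In every configuration, each $x$ lies in $T_u$ for at most one $u\in\partial S$.
\end{proof}

Let $\chi(x)=\cos(\frac\pi2\log_2x)$ for $x\in[1/2,2]$, and $\chi(x)=0$ otherwise. Then $\sum_{j\in\mathbb{Z}}\chi(x/2^j)^2=1$ for all $x>0$.

\begin{lemma}\label{lem:dyadic}
Let $g\ge0$, and let $\eta(x)$ be $x\chi(x)$ or $\sqrt x\,\chi(x)$. Then $\sum_{j\in\mathbb{Z}}\Dir\bigl(2^j\eta(g/2^j)\bigr)\le64\,\Dir(g)$.
\end{lemma}

\begin{proof}
Both choices of $\eta$ are $4$-Lipschitz, and hence so is $x\mapsto2^j\eta(x/2^j)$. For any $x,y\ge0$, at most four of these functions are nonzero at $x$ or at $y$. Now apply~\eqref{eq:dir}.
\end{proof}

\section{Entropy Factorization}\label{sec:entropy}

In this section we prove the general result from which the others follow.

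\begin{theorem}\label{thm:general}
If $\mu$ satisfies (H1) and (H2), then $\CLS\le C(p,q,\Delta)\cdot\tau$.
\end{theorem}

The main ingredient is the following lemma. It controls the sum of $B_w(g)$ over the region where $g$ has small support.

\begin{lemma}\label{lem:small}
There are $\eps\in(0,1)$ and $C_0$, depending only on $p,q,\Delta$, with the following property. Let $S$ be a stopping set and let $g\ge0$ satisfy $\mu_w(g>0)\le\eps$ whenever $w\in S$. Then
\[
\langle B(g)\rangle_S\le C_0\,\tau\,\Dir(g).
\]
\end{lemma}

We first deduce the theorem and prove the lemma in Section~\ref{sec:small}.

Fix an order of $V$ in which parents come before their children, and let $\Lambda_w$ be the set of vertices before $w$. This set is admissible for $w$. Let $f,d\ge0$ be functions such that $f$ vanishes wherever $d$ does. For $\Lambda$ admissible for $w$ define, with $0/0=0$,
\[
J_w^\Lambda(f,d)=\E\left[\frac{\bigl(\E[f\mid\sigma_{\Lambda\cup\{w\}}]-\E[f\mid\sigma_\Lambda]\bigr)^2}{\E[d\mid\sigma_\Lambda]}\right],
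\qquad J_w(f,d)=J_w^{\Lambda_w}(f,d).
\]

\begin{lemma}\label{lem:J}
The following hold.
\begin{itemize}
\item[(a)] $\Ent(f)\le\sum_wJ_w(f,f)\le\frac2p\,\Ent(f)$.
\item[(b)] $J_w\bigl(\sum_if_i,\sum_id_i\bigr)\le\sum_iJ_w(f_i,d_i)$.
\item[(c)] If $\Lambda\subseteq\Lambda'$ are both admissible for $w$, then $J_w^\Lambda(f,d)\le J_w^{\Lambda'}(f,d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_w=\E[f\mid\sigma_{\Lambda_w}]$ and $r_w=\E[f\mid\sigma_{\Lambda_w\cup\{w\}}]/m_w$. By (H1), $0\le r_w\le1/p$. The chain rule gives $\Ent(f)=\sum_w\E[m_w(r_w\log r_w-r_w+1)]$, while $J_w(f,f)=\E[m_w(r_w-1)^2]$. Part (a) follows from
\[
\tfrac p2(r-1)^2\le r\log r-r+1\le(r-1)^2\qquad(0\le r\le1/p).
\]
Part (b) is the Cauchy--Schwarz inequality.

For (c), let $N_\Lambda$ be the difference that is squared in the definition of $J_w^\Lambda$, and let $d_\Lambda=\E[d\mid\sigma_\Lambda]$. By~\eqref{eq:incr}, $N_\Lambda=\E[N_{\Lambda'}\mid\sigma_{\Lambda\cup\{w\}}]$. Since $\sigma_w$ is independent of $\sigma_{\Lambda'}$ given $\sigma_\Lambda$, also $d_\Lambda=\E[d_{\Lambda'}\mid\sigma_{\Lambda\cup\{w\}}]$. Hence $N_\Lambda^2/d_\Lambda\le\E[N_{\Lambda'}^2/d_{\Lambda'}\mid\sigma_{\Lambda\cup\{w\}}]$ by Cauchy--Schwarz.
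\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\Dir(|g|)\le\Dir(g)$, it suffices to consider $g\ge0$. For $j\in\mathbb{Z}$ define
\[
h_j=g\,\chi(g/2^j),\qquad\qquad H_j=2^{j+1}\min\bigl\{1,(g/2^{j-1})^2\bigr\}.
\]
Sums over $j$ are restricted to the finitely many indices with $h_j\not\equiv0$. We have $\sum_jh_j^2=g^2$ and $0\le h_j\le H_j$. On the event $\{g\le2^{j-1}\}$ we have $h_j=0$, and on its complement $H_j=2^{j+1}$. Moreover,
\begin{equation}\label{eq:levels}
\sum_jH_j^2\le43\,g^2,\qquad\sum_j\Dir(h_j)\le64\,\Dir(g),\qquad\sum_j\Dir(H_j)\le256\,\Dir(g).
\end{equation}
The first bound holds because the values $H_j$ form two geometric progressions of ratio $1/2$, each starting at most at $4g$. The second is Lemma~\ref{lem:dyadic}. For the third, note that each $H_j$ is a nondecreasing function of $g$. At $g=x$ the derivatives sum to at most $\sum_{j:\,2^{j-1}>x}8x/2^{j-1}\le16$, so~\eqref{eq:dir} applies.

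Let $\eps$ be as in Lemma~\ref{lem:small}, and define the stopping sets
\[
S_j=\bigl\{w:\ \mu_u(g>2^{j-1})\le\eps\text{ for $u=w$ and for every ancestor $u$ of $w$}\bigr\}.
\]
Write $I_{j,w}=\one\{w\in S_j\}$ and $I'_{j,u}=\one\{u\in\partial S_j\}$. For all $j$ and $w$ we have $I_{j,w}+\sum_{u:\,w\in T_u}I'_{j,u}=1$. By Lemma~\ref{lem:J}(a), the first bound in~\eqref{eq:levels}, and Lemma~\ref{lem:J}(b),
\begin{align}
\Ent(g^2)&\le43\sum_wJ_w\Bigl(\sum_jh_j^2,\ \sum_jH_j^2\Bigr)\nonumber\\
&\le43\sum_j\Biggl(\sum_wJ_w\bigl(I_{j,w}h_j^2,\,I_{j,w}H_j^2\bigr)+\sum_u\sum_{w\in T_u}J_w\bigl(I'_{j,u}h_j^2,\,I'_{j,u}H_j^2\bigr)\Biggr).\label{eq:split}
\end{align}
We fix $j$ and bound the two inner sums separately.

\medskip\noindent\emph{The first sum.} Apply Lemma~\ref{lem:J}(c) with $\Lambda'=V\setminus T_w$. Since $I_{j,w}$ is determined by $\sigma_{\Lambda'}$ and $H_j\ge h_j$,
\[
J_w\bigl(I_{j,w}h_j^2,\,I_{j,w}H_j^2\bigr)\le\E\left[I_{j,w}\,\frac{\Var_w(\E_w^\circ h_j^2)}{\E_wh_j^2}\right]\le\frac4p\,\E\bigl[I_{j,w}B_w(h_j)\bigr].
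\]
In the last step we used $\Var(X^2)\le4\max(X^2)\Var(X)$ for $X=\sqrt{\E_w^\circ h_j^2}$, together with $X^2\le\E_wh_j^2/p$. Whenever $w\in S_j$ we have $\mu_w(h_j>0)\le\eps$. By Lemma~\ref{lem:small}, the first sum is at most $(4C_0/p)\,\tau\,\Dir(h_j)$.

\medskip\noindent\emph{The second sum.} Fix $u$. For $w\in T_u$, apply Lemma~\ref{lem:J}(c) with $\Lambda'=\Lambda_w\cup(V\setminus T_u)$. This gives
\[
\sum_{w\in T_u}J_w\bigl(I'_{j,u}h_j^2,\,I'_{j,u}H_j^2\bigr)\le\E\Bigl[I'_{j,u}\sum_{w\in T_u}J_w^{(u)}(h_j^2,H_j^2)\Bigr],
\]
where $J_w^{(u)}$ is the functional $J_w$ for the distribution $\mu_u$ on $T_u$, with the induced order. Let $F_1=H_j^2$ and $F_2=H_j^2+h_j^2$. Then $h_j^2=F_2-F_1$ and $F_2\le2H_j^2$. Lemma~\ref{lem:J}(a), applied to $\mu_u$, yields
\[
\sum_{w\in T_u}J_w^{(u)}(h_j^2,H_j^2)\le\sum_{w\in T_u}\Bigl(4J_w^{(u)}(F_2,F_2)+2J_w^{(u)}(F_1,F_1)\Bigr)\le\frac2p\bigl(4\,\Ent_{T_u}(F_2)+2\,\Ent_{T_u}(F_1)\bigr).
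\]
If $u\in\partial S_j$ then $\mu_u(g>2^{j-1})>\eps$. Hence for $i=1,2$ we have $\E_uF_i\ge\eps\,4^{j+1}$ and $F_i\le2\cdot4^{j+1}$, and so
\[
\Ent_{T_u}(F_i)\le\frac{\Var_u(F_i)}{\E_uF_i}\le\frac8\eps\,\Var_u\bigl(\sqrt{F_i}\bigr)\le\frac8\eps\bigl(\Var_u(H_j)+\Var_u(h_j)\bigr),
\]
where the last step is~\eqref{eq:norm}. We now sum over $u$ and use Lemma~\ref{lem:stop}. The second sum is at most $\frac{96}{p\eps}\,\tau\bigl(\Dir(H_j)+\Dir(h_j)\bigr)$.

\medskip
Substituting both bounds into~\eqref{eq:split} and using~\eqref{eq:levels}, we obtain $\Ent(g^2)\le C\tau\,\Dir(g)$.
\end{proof}

\section{Functions of Small Support}\label{sec:small}

Our task now is to prove Lemma~\ref{lem:small}. Fix an integer $k\ge3$ with
\begin{equation}\label{eq:k}
8p^{-4}(1-p)^k\le\tfrac12 .
\end{equation}
Let $L_i(w)$ be the set of descendants of $w$ at distance exactly $i$, with $L_0(w)=\{w\}$, and define
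\[
\Err_w(g)=\sum_{i=0}^k\ \sum_{u\in L_i(w)}\E_w\bigl[A_u(g)+D_u(g)+\Var_{\{u\}}(g)\bigr].
\]
The next lemma shows that $R_w$ contracts along the tree. The contraction rate is that of the Markov chain along a single path. It does not involve the branching number, which is why no bound on the temperature is needed.

\begin{lemma}\label{lem:rec}
For every $w$ and every $g$,
\[
R_w(g)\le\frac12\sum_{c\in L_k(w)}\E_wR_c(g)+C\,\Err_w(g).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We first show that for every stopping set $S$ and every function $g$,
\begin{equation}\label{eq:BA}
\langle B(g)\rangle_S\le C_1\bigl(\tau\,\Dir(g)+\langle A(g)\rangle_S\bigr),
\end{equation}
where $C_1\ge1$ depends only on $p,q,\Delta$. We omit the argument $g$ while proving this.

Let $X$ be one of $A,D,R$, and let $0\le i\le k$. We claim that
\begin{equation}\label{eq:shift}
\sum_w\E\Bigl[\one\{w\in S\}\sum_{u\in L_i(w)}X_u\Bigr]\le\langle X\rangle_S+C\,\langle\Var\rangle_{\partial S}.
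\end{equation}
Each $u$ lies in $L_i(w)$ for at most one $w$, so the terms with $u\in S$ contribute at most $\langle X\rangle_S$. If $w\in S$ and $u\notin S$, then $u\in T_z$ for some $z\in\partial S$ at distance less than $k$ from $u$. Lemma~\ref{lem:basic} gives $0\le X_u\le\Delta\Var_u$, and hence $\E[\one\{z\in\partial S\}X_u]\le\Delta\,\E[\one\{z\in\partial S\}\Var_z]$. Each $z$ has at most $k\Delta^k$ such descendants $u$. This proves~\eqref{eq:shift}.

Next, the identity in Lemma~\ref{lem:basic}(c) telescopes. A vertex whose parent is in $S$ belongs to $S$ or to $\partial S$, so
\begin{equation}\label{eq:tele}
\langle D\rangle_S\le\langle A\rangle_S+\langle\Var\rangle_{\partial S}.
\end{equation}
Multiply the inequality of Lemma~\ref{lem:rec} by $\one\{w\in S\}$, take expectations and sum over $w$. The terms $\Var_{\{u\}}$ contribute at most $C\,\Dir(g)$. By~\eqref{eq:shift} and~\eqref{eq:tele},
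\[
\langle R\rangle_S\le\tfrac12\langle R\rangle_S+C\bigl(\langle A\rangle_S+\langle\Var\rangle_{\partial S}+\Dir(g)\bigr).
\]
Now~\eqref{eq:BA} follows from Lemma~\ref{lem:stop}, the bound $B\le A+R$, and $\tau\ge1$.

\medskip
We now use the small support to absorb the term $\langle A(g)\rangle_S$. Set $\eps=p/(1024\,C_1)$. Fix $S$, and let $\mathcal G$ be the class of all $g\ge0$ such that $\mu_w(g>0)\le\eps$ whenever $w\in S$. Let $\beta$ be the least number such that $\langle B(g)\rangle_S\le\beta\,\Dir(g)$ for all $g\in\mathcal G$. It is finite, because $B_w\le2\Var_w$ and~\eqref{eq:tau} give $\beta\le2n\tau$.

Let $g\in\mathcal G$ and put $f_j=\sqrt{2^jg}\,\chi(g/2^j)$. Each $f_j$ vanishes wherever $g$ does, so $f_j\in\mathcal G$. Also
\[
g=\sum_j2^{-j}f_j^2,\qquad\qquad\sum_j4^{-j}f_j^2\le2\cdot\one\{g>0\}.
\]
Fix $w$ and a configuration outside $T_w$ for which $w\in S$. Regard $m=\E_w^\circ g$ and $N_j=\sqrt{\E_w^\circ f_j^2}$ as functions of $\sigma_w$. By (H1), every spin $a$ that can occur at $w$ satisfies $\mu_w(g>0\mid\sigma_w=a)\le\eps/p$. Hence $\sum_j4^{-j}N_j(a)^2\le2\eps/p$. For two such spins $a,a'$, Cauchy--Schwarz gives
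\[
\bigl(m(a)-m(a')\bigr)^2=\Bigl(\sum_j2^{-j}\bigl(N_j(a)+N_j(a')\bigr)\bigl(N_j(a)-N_j(a')\bigr)\Bigr)^2\le\frac{8\eps}p\sum_j\bigl(N_j(a)-N_j(a')\bigr)^2 .
\]
Averaging over independent $a,a'$ yields $A_w(g)\le(8\eps/p)\sum_jB_w(f_j)$. By the definition of $\beta$ and Lemma~\ref{lem:dyadic},
\[
\langle A(g)\rangle_S\le\frac{8\eps}p\,\beta\sum_j\Dir(f_j)\le\frac{512\,\eps}p\,\beta\,\Dir(g)=\frac{\beta}{2C_1}\,\Dir(g).
\]
Substituting into~\eqref{eq:BA} gives $\beta\le C_1\tau+\beta/2$. The lemma follows with $C_0=2C_1$.
\end{proof}

It remains to prove Lemma~\ref{lem:rec}. For the rest of this section we fix $w$ and the configuration outside $T_w$. We write $\|\cdot\|$ for the norm of $L^2(\mu_w)$, and we abbreviate $L=L_k(w)$ and $\Err=\Err_w(g)$. For $c\in L$ define
\[
Y_c=g-\E_c^\circ g,\qquad\qquad g_c=\E_{\mu_w}[\,Y_c\mid\sigma_{T_c}\,].
\]
Thus $g_c$ depends only on the spins in $T_c$, and it has mean zero given $\sigma_c$.

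\begin{claim}\label{claim:local}
For every $c\in L$ we have $\|Y_c-g_c\|^2\le C\,\Err$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
We approximate $g$ by $h=\sum_{c\in L}g_c$, and then bound $R_w(h)$.

Write $L=\{c_1,\dots,c_m\}$ and $Q=\E_{c_1}^\circ\cdots\E_{c_m}^\circ$. If $L$ is empty, then $Q$ is the identity and $h=0$. Telescoping, and using that $\E_{c_l}^\circ$ fixes $g_{c_i}$ for $l\ne i$, we get
\[
g-Qg-h=\sum_{i=1}^m\E_{c_1}^\circ\cdots\E_{c_{i-1}}^\circ\,(Y_{c_i}-g_{c_i}).
\]
Since $m\le\Delta^k$, Claim~\ref{claim:local} gives $\|g-Qg-h\|^2\le C\,\Err$. The function $Qg$ is the conditional expectation of $g$ given the spins in $L_0(w)\cup\dots\cup L_k(w)$. Reveal these spins one at a time, parents first. By~\eqref{eq:incr}, the martingale increment at $u$ has squared norm at most $\E_wA_u(g)$. Hence $\|Qg-\E_wg\|^2\le\Err$. By Lemma~\ref{lem:basic}(b),
\begin{equation}\label{eq:Rh}
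R_w(g)\le2R_w(h)+C\,\Err .
\end{equation}

Let $s_c(y)$ be the standard deviation of $g_c$ given $\sigma_c=y$, and let $\osc(s_c)=\max s_c-\min s_c$. Given the spins in $L_0(w)\cup\dots\cup L_k(w)$, the functions $g_c$ are independent and have mean zero. So when $\sigma_w=a$,
\[
\Var_w^\circ(h)=\sum_{c\in L}\alpha_c(a)^2,\qquad\text{where}\qquad\alpha_c(a)=\E\bigl[s_c(\sigma_c)^2\mid\sigma_w=a\bigr]^{1/2}.
\]
Run two copies of the chain along the path from $w$ to $c$, started from spins $a$ and $a'$. By (H1) and (H2), they can be coupled to meet with probability at least $p$ in each step, and to stay together afterwards. The triangle inequality in $L^2$ then gives $(\alpha_c(a)-\alpha_c(a'))^2\le(1-p)^k\osc(s_c)^2$. The triangle inequality in $\mathbb{R}^L$ now yields
\begin{equation}\label{eq:contract}
R_w(h)\le\frac12(1-p)^k\sum_{c\in L}\osc(s_c)^2 .
\end{equation}

Finally we compare $\osc(s_c)^2$ with $\E_wR_c(g)$, with a constant that does not depend on $k$. Since $k\ge3$, the grandparent of $\hat c$ lies in $T_w$. By (H2) and (H1), whatever its spin is, each $a\in\Sigma_{\hat c}$ occurs at $\hat c$ with probability at least $p^2$. Note that $R_c(g_c)$ is the variance of $s_c(\sigma_c)$ given $\sigma_{\hat c}$. So if $y,y'\in\Sigma_c$ are both compatible with one spin $a\in\Sigma_{\hat c}$, then
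\[
\E_wR_c(g_c)\ge p^2\cdot p^2\bigl(s_c(y)-s_c(y')\bigr)^2 .
\]
Arbitrary $y,y'\in\Sigma_c$ are compatible with some $a,a'\in\Sigma_{\hat c}$ respectively, and by (H2) some $y''$ is compatible with both $a$ and $a'$. Therefore
\[
\osc(s_c)^2\le4p^{-4}\,\E_wR_c(g_c)\le8p^{-4}\bigl(\E_wR_c(g)+\|Y_c-g_c\|^2\bigr).
\]
The second step is Lemma~\ref{lem:basic}(b), together with $R_c(Y_c)=R_c(g)$. Combining this with~\eqref{eq:Rh}, \eqref{eq:contract}, \eqref{eq:k} and Claim~\ref{claim:local} proves the lemma.
\end{proof}

We finish with the claim. The idea is that $Y_c$ depends only weakly on the branches off the path from $w$ to $c$. Those branches can therefore be rearranged to let the spins on the path move.

\begin{proof}[Proof of Claim~\ref{claim:local}]
Let $w=u_0,u_1,\dots,u_k=c$ be the path from $w$ to $c$. For $0\le i<k$ let $\Gamma_i=T_{u_i}^\circ\setminus T_{u_{i+1}}$. These sets are pairwise non-adjacent, and none is adjacent to $T_c$. Put $Y=Y_c$ and $Z=\E_{\Gamma_0}\cdots\E_{\Gamma_{k-1}}Y$.

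Since $T_c^\circ\subseteq T_{u_{i+1}}$, we have $(1-\E_c^\circ)(1-\E_{u_{i+1}})=1-\E_c^\circ$. Hence
\[
(1-\E_{\Gamma_i})Y=(1-\E_c^\circ)(1-\E_{u_{i+1}})(1-\E_{\Gamma_i})g .
\]
By Lemma~\ref{lem:basic}(d), this function has squared norm at most $\E_wD_{u_i}(g)$. Telescoping over $i$ gives
\begin{equation}\label{eq:YZ}
\|Y-Z\|^2\le C\,\Err .
\end{equation}

The function $Z$ is the conditional expectation of $Y$ given $\sigma_{T_c}$ and $\pi=(\sigma_{u_0},\dots,\sigma_{u_{k-1}})$. Thus $\|Z-g_c\|^2$ is the expected conditional variance of $Z$ given $\sigma_{T_c}$. Fix $\sigma_{T_c}$. The possible values of $\pi$ are the sequences whose consecutive spins are compatible, including the fixed spins at $\hat w$ and $c$. There are at most $q^k$ of them, and each has conditional probability at least $p^{k+1}$.

Any two such sequences $\pi,\pi'$ are connected by single-vertex changes. To see this, suppose that they agree before position $i$. If $i<k-1$, first use (H2) to give $u_{i+1}$ a spin that is compatible with $\pi_i$, with $\pi'_i$, and with the current spin of $u_{i+2}$. Then change the spin of $u_i$ to $\pi'_i$, and continue with $i+1$. It follows that
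\begin{equation}\label{eq:path}
\Var(Z\mid\sigma_{T_c})\le C\sum_{i<k}\ \sum_{\pi,\pi'}\bigl(Z(\pi)-Z(\pi')\bigr)^2,
\end{equation}
where the inner sum is over pairs of possible values that differ only at $u_i$.

Consider such a pair. By (H2), every child of $u_i$ off the path has a spin compatible with both $\pi_i$ and $\pi'_i$. With conditional probability at least $p^{k+1+\Delta}$, the path has configuration $\pi$ and all these children take such spins. In that event, resampling $u_i$ produces $\pi'$ with probability at least $p^{\Delta+1}$, by~\eqref{eq:rate}. Averaging~\eqref{eq:path} over $\sigma_{T_c}$ therefore gives
\[
\|Z-g_c\|^2\le C\sum_{i<k}\bigl\|(1-\E_{\{u_i\}})Z\bigr\|^2 .
\]
For $i<k$ the vertex $u_i$ is not adjacent to $T_c^\circ$, so $\E_{\{u_i\}}$ commutes with $\E_c^\circ$. Hence
\[
\bigl\|(1-\E_{\{u_i\}})Z\bigr\|\le\bigl\|(1-\E_{\{u_i\}})Y\bigr\|+\|Y-Z\|\le\bigl(\E_w\Var_{\{u_i\}}(g)\bigr)^{1/2}+\|Y-Z\|.
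\]
Together with~\eqref{eq:YZ}, this proves the claim.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:colorings} and Corollary~\ref{cor:mix}}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:colorings}]
A uniformly random proper coloring is obtained by coloring the root uniformly, and then giving each other vertex a uniform color different from that of its parent. So (H1) holds with $p=1/q$. Condition (H2) holds because at most three colors are excluded and $q\ge4$. Now apply Theorem~\ref{thm:general} and~\eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Root the tree arbitrarily. We verify (H1) and (H2), and then show that $\tau\le C\cdot\CP$. The upper bound then follows from Theorem~\ref{thm:general}; the lower bound is standard.

Let $Z_v(x)$ be the total weight of the configurations of $T_v$ with $\sigma_v=x$. Put $Z_v=\sum_xZ_v(x)$ and $\Pi_v=\prod_{c:\,\hat c=v}Z_c$, so that $Z_v\le q\,\Pi_v$. The spin $0$ is compatible with all spins, so $Z_v(0)\ge b^{\Delta+1}\Pi_v\ge\theta Z_v$, where $\theta=b^{\Delta+1}/q$. If $\phi_v(x)>0$, then giving all children the spin $0$ shows that
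\[
Z_v(x)\ge b^{\Delta+1}\prod_{c:\,\hat c=v}Z_c(0)\ge b^{\Delta+1}\theta^\Delta\,\Pi_v\ge\theta^{\Delta+1}Z_v .
\]
The row $K_v(a,\cdot)$ is proportional to $\psi_{\hat vv}(a,\cdot)Z_v(\cdot)$, with $\psi\equiv1$ at the root. So (H1) holds with $p=b\,\theta^{\Delta+1}$. Condition (H2) holds with $x=0$.

For the root, \eqref{eq:tau} holds with constant $\CP$. Let $w$ be another vertex and let $a\in\Sigma_{\hat w}$. Let $\nu$ be the marginal of $\mu$ on $T_w$, and let $\rho$ be this marginal conditioned on $\sigma_{\hat w}=a$. For $\xi$ in the support of $\nu$, let $\Phi(\xi)$ be obtained from $\xi$ by changing the spin of $w$ to $0$ if it is not compatible with $a$, and leaving $\xi$ unchanged otherwise. Then $\Phi(\xi)$ lies in the support of $\rho$. The product formulas for $\nu(\xi)$ and $\rho(\Phi(\xi))$ differ only in the factors for $w$ and its children, so
\begin{equation}\label{eq:retract}
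\nu(\xi)\le p^{-(\Delta+1)}\rho(\Phi(\xi)).
\end{equation}

Given $g$ on the support of $\rho$, define $\tilde g(\sigma)=g(\Phi(\sigma_{T_w}))$. We have $\mu(\sigma_{\hat w}=a)\ge p^2$, as one sees by giving the parent of $\hat w$, if there is one, the spin $0$. Therefore $\Var(\tilde g)\ge p^2\,\Var_\rho(g)$. If $\xi\sim_x\xi'$, then $\Phi(\xi)$ and $\Phi(\xi')$ differ at most at $x$, and each pair has at most $q^2$ preimages. Let $\Dir_\rho$ be the Dirichlet form of $\rho$. By~\eqref{eq:dir}, \eqref{eq:retract} and~\eqref{eq:rate},
\[
\Dir(\tilde g)\le\frac12\sum_{x\in T_w}\sum_{\xi\sim_x\xi'}\nu(\xi)\bigl(g(\Phi(\xi))-g(\Phi(\xi'))\bigr)^2\le q^2p^{-2(\Delta+1)}\,\Dir_\rho(g).
\]
The Poincar\'e inequality for $\tilde g$ now gives $\Var_\rho(g)\le q^2p^{-2\Delta-4}\,\CP\,\Dir_\rho(g)$. Hence $\tau\le q^2p^{-2\Delta-4}\,\CP$.
\end{proof}

For the corollary we group vertices into parts. A \emph{tree-partition} of $G$ is a partition of $V$ indexed by the vertices of a tree, such that the endpoints of each edge of $G$ lie in the same part or in adjacent parts. Graphs of bounded degree and treewidth have tree-partitions with bounded parts~\cite{DO}. We use the following form of this fact~\cite[Theorem~2]{DKKW}: a graph of treewidth at most $t$ and maximum degree at most $\Delta$ has a tree-partition with parts of size at most $s=(t+1)(8\Delta-3)$, indexed by a tree of maximum degree at most $4\Delta-1$.

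\begin{proof}[Proof of Corollary~\ref{cor:mix}]
Take such a tree-partition, and regard the configuration on each part as a single spin. This turns $\mu$ into a system with at most $q^s$ spins on the indexing tree. It is $b^{s(\Delta+1)}$-permissive, with the all-$0$ configuration of a part as its spin $0$. Its Dirichlet form is $\Dir'(g)=\sum_B\E[\Var_B(g)]$, where $B$ ranges over the parts.

In this proof constants may also depend on $t$. Since $\E[\Var_{\{x\}}(g)]\le\E[\Var_B(g)]$ for $x\in B$, we have $\Dir\le s\,\Dir'$. Conversely, fix the spins outside a part $B$. The feasible configurations of $B$ are bounded in number, and their probabilities are bounded below. They are connected by single-vertex changes, through the all-$0$ configuration. Hence $\Dir'\le C\,\Dir$. Theorem~\ref{thm:main}, applied to the system on the indexing tree, now gives $\CLS\le C\cdot\CP$.

Finally, $\min_\sigma\mu(\sigma)\ge(b^{\Delta+1}/q)^n$. So~\eqref{eq:mix} gives $\Tmix\le C\,n\,\CP\log n=C\,\Trelax\log n$.
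\end{proof}

\end{document}
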